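\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\real}{\mathbb{R}}

\begin{document}
\title[A short proof of Tsujii's theorem]{A short proof of Tsujii's theorem on the Fourier transforms of self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsujii showed that every non-trivial self-similar measure $\mu$ on $\real$ satisfies
\[
\lim_{c\to +0} \varlimsup_{t\to \infty}\frac{1}{t}\log \mathrm{Leb}\{\xi\in [-e^t , e^t]\mid |\mathcal{F}\mu(\xi)| \ge e^{-ct}\}=0.
\]
We prove this by a single induction, which bounds the $\ell^q$ norms of the Fourier transform $\mathcal{F}\mu$ on separated sets of frequencies by means of the triangle inequality.
\end{abstract}
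\maketitle

\section{Introduction}
A probability measure $\mu$ on $\real$ is {\em self-similar} if it is a convex combination of its images under finitely many affine contractions. Its Fourier transform
\[
\mathcal{F}\mu(\xi)=\int e^{-\sqrt{-1}\,\xi x}\,d\mu(x)
\]
need not tend to $0$ at infinity. Tsujii \cite{Tsujii} proved that, unless $\mu$ is a point mass, it nevertheless has power decay outside a very small set of frequencies. This paper gives a short and self-contained proof of his theorem.

The method is easiest to see for the natural measure $\mu$ on the middle-third Cantor set, which satisfies
\[
|\mathcal{F}\mu(\xi)|=|\cos(\xi/3)|\cdot|\mathcal{F}\mu(\xi/3)|.
\]
Let $E$ be an arithmetic progression with step $\pi$ and $3^n$ terms, and split it into three progressions with step $3\pi$. The factor $|\cos(\xi/3)|$ is constant on each of them, and it is at most $\sqrt{3}/2$ on two of them. Division by $3$ turns each into a progression with step $\pi$ and $3^{n-1}$ terms. Hence, by induction,
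\[
\sum_{\xi\in E}|\mathcal{F}\mu(\xi)|^q\le \bigl(1+2(\sqrt{3}/2)^q\bigr)^n .
\]
For large $q$ the right side grows at a very small exponential rate, so $|\mathcal{F}\mu|$ can be large at only a few points of $E$. This induction is the one that Chow, Varj\'u and Yu \cite[\S4.1]{CVY} use, with $q=1$, for missing-digit measures. It depends on all the contraction ratios being the reciprocal of one integer. Our observation is that this restriction disappears when progressions are replaced by {\em arbitrary separated sets}. One splitting then suits all the contractions at once, and Minkowski's inequality combines their contributions without loss.

Several proofs of the theorem are known. When the contraction ratios are equal, $\mathcal{F}\mu$ is an infinite product, and the counting argument of Erd\H{o}s \cite{Erdos} and Kahane \cite{Kahane} applies; see Kaufman \cite{Kaufman} and Mosquera and Shmerkin \cite{MS}. For unequal ratios, Tsujii controls the phases of approximations to $\mathcal{F}\mu$ through auxiliary majorants, and combines this with large deviations and a counting argument. Baker and Banaji \cite{BB}, who also allow countably many maps, disintegrate $\mu$ into random infinite convolutions, discard the atypical ones by Cram\'er's theorem, and apply the Erd\H{o}s--Kahane argument to the rest. A third route, which reaches far more general measures, goes through inverse theorems of additive combinatorics; see Rossi and Shmerkin \cite{RS}, Khalil \cite{Khalil}, and Banaji and Yu \cite{BY}.

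The proof below needs no approximation or disintegration of $\mu$, no large deviation theorem, no count of digit sequences and no inverse theorem. Besides the induction in the example, it borrows two known ideas. The reduction to two maps of equal slope and the resulting inequality (\ref{eq:rec}) can be found in Solomyak \cite[\S\S2--3]{Solomyak}. The choice of the scale $h$ in (\ref{eq:const}) is the one made in the Erd\H{o}s--Kahane argument; compare \cite[\S2]{MS}.

\section{Result}
Fix $m\ge 2$, maps
\[
S_i(x)=a_ix+b_i,\qquad 0<|a_i|<1,\quad b_i\in\real\qquad (1\le i\le m),
\]
and weights $p_i>0$ whose sum is $1$. Let $\mu$ be the probability measure determined by
\begin{equation}\label{eq:ss}
\mu=\sum_{i=1}^m p_i\cdot\mu\circ S_i^{-1}.
\end{equation}
We suppose that $\mu$ is not a point mass, or equivalently that the maps $S_i$ have no common fixed point. The slopes may be unequal or negative, and no separation condition is imposed. For $c>0$, put
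\[
Z(c,t)=\{\xi\in[-e^t,e^t]\mid |\mathcal{F}\mu(\xi)|\ge e^{-ct}\},\qquad
R(c\,;\mu)=\varlimsup_{t\to\infty}\frac1t\log\mathrm{Leb}\,Z(c,t).
\]

\begin{Theorem}[Tsujii]\label{th:main}
$\lim_{c\to+0}R(c\,;\mu)=0$.
\end{Theorem}

\begin{Remark}
The condition $a_i\ne0$ is implicit in \cite{Tsujii}, where $\log|a_i|$ and $|a_i|^{-1}$ are used. It cannot be dropped: constant maps produce $\mu=(\delta_0+\delta_1)/2$, for which $R(c\,;\mu)=1$.
\end{Remark}

\section{Proof}

\subsection{Preliminaries}
Two commuting contractions have the same fixed point, so $S_i\circ S_j\ne S_j\circ S_i$ for some $i,j$. These two compositions have the same slope $a_ia_j$, and they receive the same weight $p_ip_j$ when (\ref{eq:ss}) is substituted into itself. We replace the system by its second iterate, which does not change $\mu$, and relabel the maps so that
\[
a_1=a_2,\qquad p_1=p_2,\qquad b_1\ne b_2 .
\]
Write $f=|\mathcal{F}\mu|$ and $P=2\pi/|b_1-b_2|$. By (\ref{eq:ss}) we have $\mathcal{F}\mu(\xi)=\sum_i p_i\,e^{-\sqrt{-1}\,b_i\xi}\,\mathcal{F}\mu(a_i\xi)$. Adding the first two terms before taking absolute values gives
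\begin{equation}\label{eq:rec}
f(\xi)\le 2p_1\,|\cos(\pi\xi/P)|\,f(a_1\xi)+\sum_{i\ge3}p_i\,f(a_i\xi).
\end{equation}
Choose an integer $L$ and a number $\rho<1$ such that $1\le L|a_i|$ and $|a_i|\le\rho$ for all $i$, and set
\begin{equation}\label{eq:const}
h=\frac{P}{L+1},\qquad \theta=2p_1\cos\frac{\pi}{2(L+1)}+\sum_{i\ge3}p_i\in(0,1).
\end{equation}

\subsection{The main estimate}
A subset of $\real$ is {\em $r$-separated} if any two distinct points of it are at distance at least $r$.

\begin{Lemma}\label{lm:main}
Let $q\ge1$ and let $n\ge0$ be an integer. If $E\subset\real$ is $h$-separated and has diameter less than $h\rho^{-n}$, then
\[
\sum_{\xi\in E}f(\xi)^q\le(1+L\theta^q)^n .
\]
\end{Lemma}

\begin{proof}
For $n=0$, the set $E$ has at most one point, and $f\le1$. Let $n\ge1$ and assume the claim for $n-1$. Partition $E$ into the sets
\[
E_k=E\cap\bigl(kh+[-h/2,h/2)+P\mathbb{Z}\bigr),\qquad k=0,1,\dots,L .
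\]
Each of the half-open intervals defining $E_k$ contains at most one point of $E$, and the gaps between them have length $P-h=Lh$. So $E_k$ is $Lh$-separated. Consequently, for every $i$, the set $a_iE_k$ is $h$-separated and has diameter less than $h\rho^{-(n-1)}$. The induction hypothesis gives
\[
\Bigl(\sum_{\xi\in E_k}f(a_i\xi)^q\Bigr)^{1/q}\le B:=(1+L\theta^q)^{(n-1)/q}\qquad\text{for all $i$ and $k$.}
\]
If $k\ne0$, the points of $E_k$ are at distance at least $h/2$ from $P\mathbb{Z}$, so $|\cos(\pi\xi/P)|\le\cos\frac{\pi}{2(L+1)}$ on $E_k$. On $E_0$ we bound the cosine by $1$. Minkowski's inequality, applied to (\ref{eq:rec}), now yields
\[
\|f\|_{\ell^q(E_0)}\le B\qquad\text{and}\qquad\|f\|_{\ell^q(E_k)}\le\theta B\quad(1\le k\le L).
\]
The sum of the $q$-th powers of these norms is at most $(1+L\theta^q)B^q=(1+L\theta^q)^n$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
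Fix $c>0$ and $q\ge1$. Given $t>0$, let $n\ge0$ be the least integer with $2e^t<h\rho^{-n}$, so that $n=t/|\log\rho|+\mathcal{O}(1)$. Take a maximal $h$-separated subset $E$ of $Z(c,t)$. By maximality, the intervals of length $2h$ centered at the points of $E$ cover $Z(c,t)$. Since $f\ge e^{-ct}$ on $E$, Lemma \ref{lm:main} shows that
\[
\mathrm{Leb}\,Z(c,t)\le 2h\cdot\#E\le 2h\,e^{qct}\sum_{\xi\in E}f(\xi)^q\le 2h\,e^{qct}(1+L\theta^q)^n .
\]
On the other hand, $f$ is continuous and $f(0)=1$, so $Z(c,t)$ contains a fixed interval for all large $t$. Therefore
\begin{equation}\label{eq:final}
0\le R(c\,;\mu)\le qc+\frac{\log(1+L\theta^q)}{|\log\rho|}.
\end{equation}
The constants $L$, $\rho$ and $\theta<1$ depend on neither $c$ nor $q$. Letting $c\to+0$ and then $q\to\infty$ proves the theorem.\qed

\begin{Remark}
The proof bounds the number of intervals of length $2h$ needed to cover $Z(c,t)$. It thus also gives the form in which the theorem is often quoted: for every $\epsilon>0$ there is $c>0$ such that, for all large $t$, at most $e^{\epsilon t}$ unit intervals are needed to cover $Z(c,t)$. Moreover, taking $q=\log c/\log\theta$ in (\ref{eq:final}), we get
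\[
R(c\,;\mu)\le\frac{c\log(1/c)}{|\log\theta|}+\frac{Lc}{|\log\rho|}\qquad\text{for $0<c\le\theta$.}
\]
This bound has the same order as the one obtained in \cite{MS} for equal contraction ratios.
\end{Remark}

\end{document}
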